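\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Classification of nonnegative solutions of critical $p$-Laplacian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper classifies the nonnegative solutions in $\R^N$ of
\[
\begin{cases}
-\Delta_p u=\mu_1u^{p^*-1}+\frac{\alpha\gamma}{p^*}u^{\alpha-1}v^{\beta},\\
-\Delta_p v=\mu_2v^{p^*-1}+\frac{\beta\gamma}{p^*}u^{\alpha}v^{\beta-1},
\end{cases}
\]
for all $1<p<N$, $\mu_1,\mu_2,\gamma>0$, and $\alpha,\beta>1$ with $\alpha+\beta=p^*:=\frac{Np}{N-p}$. The two components are always multiples of the same Aubin--Talenti function. No assumption of finite energy, boundedness or decay is made. We deduce that there are at most three positive solutions up to translations and dilations, apart from one explicit degenerate case. We also determine the Nehari level and its minimizers for every $\gamma>0$.
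\end{abstract}

\section{Introduction}

Cooperative elliptic systems with critical growth have received much attention (see, e.g., \cite{BELS,CZ,CDL,ELS,GPZ}). This paper concerns the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta_p u=\mu_1|u|^{p^*-2}u+\frac{\alpha\gamma}{p^*}|u|^{\alpha-2}u|v|^{\beta},&x\in\R^N,\\
-\Delta_p v=\mu_2|v|^{p^*-2}v+\frac{\beta\gamma}{p^*}|u|^{\alpha}|v|^{\beta-2}v,&x\in\R^N,
\end{cases}
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, under the assumption
\begin{itemize}
\item[${\bf (H)}$] $1<p<N$, \ $\mu_1,\mu_2,\gamma>0$, \ $\alpha,\beta>1$, \ $\alpha+\beta=p^*=\frac{Np}{N-p}$.
\end{itemize}
Solutions are weak solutions with $u,v\in W^{1,p}_{\loc}(\R^N)$. A solution is called positive if $u>0$ and $v>0$.

Let $S$ be the best constant in the inequality $S\|u\|_{p^*}^p\le\|\nabla u\|_p^p$ on $D^{1,p}(\R^N)$. Its extremals are the multiples of
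\[
U_{\varepsilon,y}(x)=\Big[N\Big(\frac{N-p}{p-1}\Big)^{p-1}\Big]^{\frac{N-p}{p^2}}
\Big(\frac{\varepsilon^{\frac1{p-1}}}{\varepsilon^{\frac p{p-1}}+|x-y|^{\frac p{p-1}}}\Big)^{\frac{N-p}{p}},\qquad \varepsilon>0,\ y\in\R^N.
\]
These functions solve $-\Delta_pU=U^{p^*-1}$ and satisfy $\int|\nabla U|^p=\int U^{p^*}=S^{N/p}$. They are the only positive solutions of that equation. This was proved in \cite{CGS} for $p=2$, in \cite{DMMS,Sc,Ve} for solutions of finite energy, in \cite{CMR,Ou} for restricted ranges of $p$, and recently by Zhang \cite{Zh} in full generality.

System \eqref{sys} is the Euler--Lagrange system of
\[
I(u,v)=\frac1p\int_{\R^N}\big(|\nabla u|^p+|\nabla v|^p\big)-\frac1{p^*}\int_{\R^N}\big(\mu_1|u|^{p^*}+\mu_2|v|^{p^*}+\gamma|u|^\alpha|v|^\beta\big).
\]
Put $A=\inf_{\mathcal N}I$, where $\mathcal N$ consists of the pairs $u,v\in D^{1,p}(\R^N)\setminus\{0\}$ with
\begin{align*}
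\int|\nabla u|^p&=\int\Big(\mu_1|u|^{p^*}+\frac{\alpha\gamma}{p^*}|u|^\alpha|v|^\beta\Big),\\
\int|\nabla v|^p&=\int\Big(\mu_2|v|^{p^*}+\frac{\beta\gamma}{p^*}|u|^\alpha|v|^\beta\Big).
\end{align*}
The pair $(\sqrt[p]{k}\,U_{\varepsilon,y},\sqrt[p]{l}\,U_{\varepsilon,y})$ is a positive solution, called synchronized, exactly when
\begin{equation}\label{alg}
\begin{cases}
\mu_1k^{\frac{p^*-p}{p}}+\frac{\alpha\gamma}{p^*}k^{\frac{\alpha-p}{p}}l^{\frac\beta p}=1,\\
\mu_2l^{\frac{p^*-p}{p}}+\frac{\beta\gamma}{p^*}k^{\frac\alpha p}l^{\frac{\beta-p}{p}}=1,
\end{cases}
\qquad k,l>0.
\end{equation}

Guo, Perera and Zou \cite{GPZ}, extending work of Chen and Zou \cite{CZ} for $p=2$, showed that a synchronized solution attains $A$ if $\alpha,\beta>p$ and $\gamma$ is small, or if $\alpha,\beta<p$ and $\gamma$ is large. For $p=2$, where the Kelvin transform is available, Esposito, L\'opez-Soriano and Sciunzi \cite{ELS} proved that all positive solutions of finite energy are synchronized. For $p\ne2$, the strongest result on general positive solutions that we know of is due to Baldelli, Esposito, L\'opez-Soriano and Sciunzi \cite{BELS}. It gives radial symmetry, but not synchronization, and it assumes finite energy. (Both \cite{BELS} and \cite{ELS} take $\mu_1=\mu_2=1$ and allow a Hardy potential, which we do not consider.) Cheng, Dai and Liu \cite{CDL} classified the positive finite energy solutions of a related $p$-Laplacian system.

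We prove the following results.

\begin{theorem}\label{th1}
If $(H)$ holds, then every nonnegative solution of \eqref{sys} has the form $(c_1U_{\varepsilon,y},c_2U_{\varepsilon,y})$ with constants $c_1,c_2\ge0$. In particular, the positive solutions are exactly the pairs
\[
\big(\sqrt[p]{k}\,U_{\varepsilon,y},\sqrt[p]{l}\,U_{\varepsilon,y}\big),\qquad \varepsilon>0,\quad y\in\R^N,\quad (k,l)\text{ a solution of \eqref{alg}}.
\]
\end{theorem}

\begin{theorem}[Multiplicity]\label{th2}
Assume $(H)$. Up to translations and dilations, the positive solutions of \eqref{sys} correspond bijectively, through $t=v/u$, to the positive zeros of
\[
\pi(t)=\mu_1+\frac{\alpha\gamma}{p^*}t^\beta-\mu_2t^{p^*-p}-\frac{\beta\gamma}{p^*}t^{\beta-p}.
\]
There are at most three, unless $\alpha=\beta=p$ and $\mu_1=\mu_2=\gamma/2$, in which case $\pi\equiv0$. There is at least one if $(\alpha-p)(\beta-p)>0$, and there are exactly three if $\alpha,\beta<p$ and $\gamma$ is small. Whenever positive solutions exist, their least energy is $\frac1NS^{N/p}\min\{k+l:(k,l)\text{ solves \eqref{alg}}\}$.
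\end{theorem}

Let $\Phi(k,l)=\mu_1k^{p^*/p}+\mu_2l^{p^*/p}+\gamma k^{\alpha/p}l^{\beta/p}$, and let $\mathcal K$ be the set of $(k,l)\in(0,\infty)^2$ at which both left-hand sides in \eqref{alg} are at least $1$.

\begin{theorem}\label{th3}
If $(H)$ holds, then $A=\frac1NS^{N/p}\inf_{\mathcal K}\Phi$. The minimizers for $A$ are exactly the pairs $(\pm\sqrt[p]{k}\,U_{\varepsilon,y},\pm\sqrt[p]{l}\,U_{\varepsilon,y})$ such that $(k,l)$ solves \eqref{alg} and minimizes $\Phi$ on $\mathcal K$. If $\alpha,\beta<p$, then for every $\gamma>0$ the level $A$ is attained, and
\[
A=\frac1N\Big(\max_{0\le k\le1}\Phi(k,1-k)\Big)^{-\frac{N-p}p}S^{\frac Np}.
\]
\end{theorem}

\begin{remark}
The condition $\gamma>0$ cannot be dropped from Theorem \ref{th1}. For $\gamma=0$ the components can be translated independently, and for $\gamma<0$ and $p=2$ there are positive solutions that are not synchronized \cite{CP}. The case $v=0$ of Theorem \ref{th1} is Zhang's theorem (for $p^*>2$), which we do not use.
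\end{remark}

The scalar proofs in \cite{CMR,Ou,Zh} rest on Bochner-type identities, to which the coupling adds terms without an evident sign. We use instead a defect that measures the asymmetry of a solution along chords of its superlevel sets. We estimate it by enlarging these sets as in F.~Riesz's rising sun lemma. This is a one-sided variant of Brock's continuous Steiner symmetrization, and Lemma \ref{sym} is a variant of his local symmetry argument \cite{Br}. Yang \cite{Ya} recently used a localized form of that symmetrization to study isolated singularities of the scalar equation.

The idea of using intervals of superlevel sets to get bounds without decay assumptions comes from OpenAI's preprint on the Lane--Emden conjecture \cite{OAI}. Guo, Hu, Peng and Yuan \cite{GHPY} combined a symmetry defect, local rigidity and a covering argument for the critical Lane--Emden system, and our overall scheme is similar to theirs. Both works rely on the Newtonian kernel, which is not available here. Steps 1 and 2 of Proposition \ref{neck} follow Schoen's blow-up method, carried out for the scalar $p$-Laplacian in \cite{Zh}. Steps 3 and 4 treat a case that occurs only for systems, in which the usual Pohozaev obstruction vanishes at leading order.

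\section{Proof of Theorem \ref{th1}}

Put $p'=\frac p{p-1}$, $\kappa=\frac{N-p}p$, $\sigma=\frac{N-p}{p-1}$, $\Gamma(x)=|x|^{-\sigma}$, $\omega=|\mathbb S^{N-1}|$ and $L(\xi)=|\xi|^p/p$. Then
\[
\kappa p^*=N,\qquad \sigma-\kappa=\sigma/p,\qquad \sigma(p^*-p)=p+p',\qquad\sigma(p^*-1)=N+p'.
\]
In this section solutions are nonnegative and are written $(u_1,u_2)$. Set
\[
F(s,t)=\frac1{p^*}\big(\mu_1s^{p^*}+\mu_2t^{p^*}+\gamma s^\alpha t^\beta\big),\qquad F_i=\partial_iF,\qquad f_i=F_i(u_1,u_2),
\]
so that $-\Delta_pu_i=f_i$, and let
\[
W=u_1+u_2,\qquad m(B)=\inf_Bu_1+\inf_Bu_2.
\]
Each $F_i$ is nondecreasing in both variables, and $f_1+f_2$ is comparable to $W^{p^*-1}$. The system is invariant under the rescalings $u_i\mapsto r^\kappa u_i(y+r\,\cdot)$.

We use the weak comparison principle, the strong minimum principle and Hopf's lemma \cite{Va}, and the following known facts.
\begin{itemize}
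\item[(F1)] Bounded solutions of $-\Delta_pw=f\in L^\infty$ satisfy interior $C^{1,\tau}$ estimates \cite{Di,To}. If $f>0$, then $\nabla w\ne0$ a.e.\ \cite{Lou}.
\item[(F2)] Let $w\ge0$ in $B_2$. If $-\Delta_pw\le Kw^{p-1}$, then $\sup_{B_1}w^{p-1}\le C_K\int_{B_{3/2}}w^{p-1}$. If $-\Delta_pw\ge0$, then $\int_{B_{3/2}}w^{p-1}\le C\inf_{B_1}w^{p-1}$ \cite{Se,Tr}.
\item[(F3)] If $w\ge0$ and $-\Delta_pw=f\ge0$ in $\R^N$, then $\int_{B_r}f\le Cr^{N-p}\inf_{B_r}w^{p-1}$, by the lower potential estimate of \cite{KM}.
\item[(F4)] If $h\ge0$ is $p$-harmonic in $B_1\setminus\{0\}$, then $h/\Gamma$ has a finite limit $a$ at $0$, the flux $-\int_{\partial B_r}|\nabla h|^{p-2}\partial_\nu h$ equals $\omega(\sigma a)^{p-1}$, and the singularity is removable if $a=0$. If $h\ge0$ is $p$-harmonic in $\R^N\setminus\{0\}$, then $h=a\Gamma+b$ with $a,b\ge0$ \cite{KV,Se}.
\item[(F5)] Put $Zw=x\cdot\nabla w+\kappa w$ and
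\[
\cP(w,r)=\int_{\partial B_r}\big(rL(\nabla w)-|\nabla w|^{p-2}\partial_\nu w\,Zw\big),\qquad \cP(w,0)=0.
\]
If $w$ is $C^1$ and $-\Delta_pw=f\in L^\infty$ near $\{r\le|x|\le R\}$, $r\ge0$, then the Pohozaev identity $\cP(w,R)-\cP(w,r)=\int_{B_R\setminus B_r}fZw$ holds \cite{DMS}.
\end{itemize}

For a solution, $w=\max\{u_1,u_2\}$ satisfies $-\Delta_pw\le Cw^{p^*-1}$ weakly, so it is locally bounded by the Brezis--Kato and Moser iterations. Hence each $u_i$ is $C^1$, and is either positive or identically zero. Comparison with radial $p$-harmonic functions gives
\begin{equation}\label{low}
u_i(x)\ge\Big(\frac r{|x-y|}\Big)^\sigma\inf_{B_r(y)}u_i\qquad\text{for }|x-y|\ge r,
\end{equation}
so $r^\sigma m(B_r(y))$ is nondecreasing in $r$. By (F3) and (F2), for balls with any center,
\begin{gather}
\int_{B_r}W^{p^*-1}\le Cr^{N-p}m(B_r)^{p-1},\qquad\text{and hence}\quad m(B_r)\le Cr^{-\kappa},\label{mass}\\
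W\le r^{-\kappa}\text{ in }B_{2r}\quad\Longrightarrow\quad\sup_{B_r}W\le Cm(B_r).\label{har}
\end{gather}
Since $f_1Zu_1+f_2Zu_2=\operatorname{div}(xF(u_1,u_2))$, (F5) gives
\begin{equation}\label{poh}
\cP(u_1,r)+\cP(u_2,r)=r\int_{\partial B_r}F(u_1,u_2)\qquad\text{for all }r>0.
\end{equation}
Direct computation shows that $\cP(cw(\lambda\,\cdot),r)=c^p\lambda^{p-N}\cP(w,\lambda r)$ and
\begin{equation}\label{ab}
\cP(a\Gamma+b,r)=\omega\kappa(\sigma a)^{p-1}b.
\end{equation}
Finally, if $w\in C^1\cap D^{1,p}(\R^N)$, then $\int_1^\infty|\cP(w,r)|\frac{dr}r<\infty$ by Hardy's inequality, so
\begin{equation}\label{pinf}
\liminf_{r\to\infty}|\cP(w,r)|=0.
\end{equation}

We begin with radial solutions.

\begin{lemma}\label{rad}
Let $(u_1,u_2)\ne(0,0)$ be a radial $C^1$ solution in $\R^N\setminus\{0\}$ satisfying \eqref{poh} and $W\le C|x|^{-\kappa}$. Assume that $u_i'<0$ for each nonzero component. Then $r^\kappa u_i(r)\to0$ as $r\to\infty$ for some nonzero component. If $(u_1,u_2)$ is a solution in all of $\R^N$, then it equals $(c_1U_{\varepsilon,0},c_2U_{\varepsilon,0})$.
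\end{lemma}

\begin{proof}
Dots denote derivatives in $t=\log r$. For a nonzero component let $z_i=-ru_i'/u_i>0$, and put $g(z)=z^{p-1}(\sigma-z)$. The equation reads
\begin{equation}\label{ode}
\frac d{dt}z_i^{p-1}=r^pu_i^{1-p}f_i-(p-1)g(z_i).
\end{equation}
As in \eqref{low}, $r^\sigma u_i$ is nondecreasing, so $z_i\le\sigma$. Then \eqref{ode} shows that $z_i<\sigma$. Define
\[
\phi_i=\log\frac{z_i}{\sigma-z_i},\qquad
H_i=\frac{r^Nu_if_i}{p^*}-\frac{\cP(u_i,r)}\omega=\frac{r^Nu_if_i}{p^*}-\frac{r^{N-p}u_i^pg(z_i)}{p'},
\]
with $H_i=0$ for a zero component. By \eqref{poh}, $H_1+H_2=0$. From \eqref{ode} and (F5) we get
\begin{equation}\label{ode2}
\dot\phi_i=p'+\frac{\sigma p^*}{p-1}\,\frac{H_i}{r^{N-p}u_i^pg(z_i)},\qquad
\dot H_1=\frac{\alpha\beta\gamma}{(p^*)^2}\,r^Nu_1^\alpha u_2^\beta\,(z_1-z_2).
\end{equation}

If one component is zero, then $H_1=H_2=0$. Otherwise $H=H_1$ and $E=\phi_1-\phi_2$ satisfy $\dot H=aE$ and $\dot E=bH$ with positive continuous functions $a,b$. So $HE$ is nondecreasing. Since $\frac d{dt}H^2=2aHE$, the function $H^2$ is monotone, or is first nonincreasing and then nondecreasing. In particular $H$ does not change sign for large $t$.

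In all cases some nonzero component has $H_i\ge0$ for large $t$. Then $\dot\phi_i\ge p'$, so $z_i\to\sigma>\kappa$ and $r^\kappa u_i\to0$. It also follows that $0\le H_i\le Cr^\kappa u_i\to0$.

For a solution in $\R^N$ we have $H_i\to0$ as $t\to-\infty$ as well. Hence $H_1=H_2\equiv0$, and $E\equiv0$ if both components are nonzero. By \eqref{ode2}, $\phi_i=p'\log(r/\varepsilon)$ with $\varepsilon$ independent of $i$. Integration shows that $u_i$ is a multiple of $(\varepsilon^{p'}+r^{p'})^{-\kappa}$.
\end{proof}

We now define the defect. Let $\Omega$ be open, $w\in C^1(\Omega)$ and $e\in\mathbb S^{N-1}$. An \emph{$e$-chord} is a segment $[x,x^*]\subset\Omega$, with $x^*=x+\ell e$ and $\ell>0$, such that
\[
w>w(x)=w(x^*)\ \text{ on }(x,x^*),\qquad \partial_ew(x)>0>\partial_ew(x^*).
\]
It is determined by $(x,e)$. By the implicit function theorem it persists, and varies continuously, under small changes of $(x,e)$ and small $C^1$ changes of $w$. Let $R_e\xi=\xi-2(\xi\cdot e)e$, and let
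\[
\mathcal B(\xi,\eta)=L(\xi)-L(\eta)-\nabla L(\eta)\cdot(\xi-\eta),
\]
which is positive unless $\xi=\eta$. Define
\[
\cD_e(w,\Omega)=\int\mathcal B\big(\nabla w(x),R_e\nabla w(x^*)\big)\,dx,\qquad
\cD(w,\Omega)=\frac1\omega\int_{\mathbb S^{N-1}}\cD_e(w,\Omega)\,de,
\]
where the first integral is over the initial points of $e$-chords. For a solution put $\cD(\Omega)=\cD(u_1,\Omega)+\cD(u_2,\Omega)$. The defect is invariant under rescaling, monotone in $\Omega$, continuous along increasing unions, and superadditive on disjoint sets. By Fatou's lemma it is lower semicontinuous under convergence in $C^1_{\loc}(\Omega)$.

\begin{lemma}\label{sym}
Let $\Omega$ be $\R^N$ or $\R^N\setminus\{0\}$, and let $0<w\in C^1(\Omega)$ satisfy $-\Delta_pw=f$, with $f$ positive and continuous. Assume that $\cD(w,\Omega)=0$, that no set $\{w>t\}$ with $t>0$ contains a half-space, and, in the second case, that $w\to\infty$ at $0$. Then $w$ is radial about some point, with $w'<0$. In the second case this point is $0$.
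\end{lemma}

\begin{proof}
In the second case put $w(0)=\infty$. By continuity,
\begin{equation}\label{refl}
\nabla w(x^*)=R_e\nabla w(x)
\end{equation}
for every chord. By approximation this includes chords passing through $0$.

Fix $x$ with $\xi=\nabla w(x)\ne0$. On the hemisphere $\{e\cdot\xi>0\}$ let
\[
\ell(e)=\inf\{\tau>0:w(x+\tau e)\le w(x)\}.
\]
By assumption $\ell$ is finite somewhere. If $\ell(e)<\infty$, apply \eqref{refl} at regular values $t_n\downarrow w(x)$ of the restriction of $w$ to the segment $[x,x+\ell(e)e]$; these exist by Sard's lemma in one variable. In the limit, \eqref{refl} holds with $x^*=x+\ell(e)e$, so this segment is itself a chord. Hence $\{\ell<\infty\}$ is open and $\ell$ is $C^1$ on it.

The hypersurface $y=\ell(e)e$ has normal $R_e\xi=|y|^2\nabla_y(\xi\cdot y/|y|^2)$, so $\xi\cdot e/\ell(e)$ is locally constant on $\{\ell<\infty\}$. Thus $\{e:\ell(e)=c\,\xi\cdot e\}$ is open and nonempty for some $c>0$. It is also closed in the hemisphere, because at a limit point $w(x+c(\xi\cdot e)e)=w(x)$, so that $\ell$ is finite and hence continuous there. It is therefore the whole hemisphere. We conclude that $x$ lies on a sphere on which $w$ and $|\nabla w|$ are constant and $\nabla w$ points inward.

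Suppose now that $w$ is constant on some sphere and has negative radial derivative there. In a thin shell around it, the nearby level sets are connected graphs over the sphere. By what we just proved, $|\nabla w|$ is locally constant, hence constant, on each of them. So a strictly monotone function of $w$ is a $C^1$ solution of the eikonal equation vanishing on the sphere, and is therefore the signed distance to it. Thus $w$ is radial near the sphere.

Let $r_1<|x-z|<r_2$ be a maximal shell in which $w$ is finite and radial about $z$, with $w'<0$. There $r^{N-1}|w'|^{p-1}$ is increasing, so the previous paragraph gives $r_2=\infty$. If $r_1>0$, then $w$ is a finite constant on $\partial B_{r_1}(z)$. The minimum principle and Hopf's lemma in $B_{r_1}(z)$ then give $w'(r_1)<0$, contradicting maximality. Hence $r_1=0$, and $z=0$ in the second case.
\end{proof}

\begin{lemma}\label{zero}
A solution with $\cD(\R^N)=0$ has the form $(c_1U_{\varepsilon,y},c_2U_{\varepsilon,y})$.
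\end{lemma}

\begin{proof}
By \eqref{mass}, Lemma \ref{sym} applies to each nonzero component. If both are nonzero, the first equation shows that $u_2$ is radial about the center of $u_1$, since $\gamma>0$. So the centers agree, say at $0$. Then $W\le C|x|^{-\kappa}$ by \eqref{mass}, and Lemma \ref{rad} applies.
\end{proof}

It remains to prove that the defect vanishes. For a bounded open set $E\subset\R$ and $s>0$ let
\[
E^s=\{y\in\R:(1+s)|E\cap(a,y)|>y-a\text{ for some }a<y\}.
\]
This is the set where the function $(1+s)|E\cap(-\infty,y)|-y$ exceeds its running minimum. It is bounded and open, and it contains $E$. That function takes equal values at the two ends of each component $(a,b)$ of $E^s$, so
\begin{equation}\label{sun}
b-a=(1+s)|E\cap(a,b)|,\qquad |E^s|=(1+s)|E|.
\end{equation}
The operation preserves inclusions and commutes with translations and increasing unions.

Fix $e$ and write $x=(y,x')$ with $y=x\cdot e$. For a Lipschitz function $w\ge0$ with compact support, define $w^s\ge w$ by
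\[
\{w^s(\cdot,x')>t\}=\{w(\cdot,x')>t\}^s\qquad(t>0).
\]
The map $w\mapsto w^s$ is monotone, and it commutes with translations and with $w\mapsto(w-c)_+$ for $c>0$. Hence it does not increase the Lipschitz constant.

Let $\lambda(x,e)=|\{\tau>0:w(x-\tau e)>w(x)\}|$, which is bounded. The definition of $E^s$ gives $w^s(x)\le\max_{0\le\tau\le s\lambda(x,e)}w(x-\tau e)$. Therefore
\begin{equation}\label{speed}
0\le\frac{w^s-w}s\le C(w),\qquad \limsup_{s\to0}\frac{w^s-w}s\le\lambda(\cdot,e)|\nabla w|\quad\text{a.e.}
\end{equation}
In polar coordinates about $x$ we see that
\begin{equation}\label{lam}
\int_{\mathbb S^{N-1}}\lambda(x,e)^N\,de\le N\,|\{w>w(x)\}|.
\end{equation}
Since $E_1^s\cap E_2^s\supset(E_1\cap E_2)^s$, the layer-cake formula and \eqref{sun} give
\begin{equation}\label{pot}
\int F(w_1^s,w_2^s)\ge(1+s)\int F(w_1,w_2).
\end{equation}
Below, $s$ tends to $0$ along a fixed sequence.

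\begin{lemma}\label{dir}
Let $w$ be as above. Assume that $w$ is $C^1$ with $\partial_ew\ne0$ in an open subset of $\{w>0\}$ of full measure, and that $w$ is positive and $C^1$ in $\Omega$. Then
\begin{multline*}
\limsup_{s\to0}\frac1s\int\big(L(\nabla w^s)-L(\nabla w)\big)\\
\le\int\Big(L(\nabla w)-2|\nabla w|^{p-2}(\partial_ew)_-^2\Big)-\cD_e(w,\Omega).
\end{multline*}
\end{lemma}

\begin{proof}
On almost every line in direction $e$, the preimage under $w$ of a null subset of $(0,\infty)$ is null. By \eqref{sun} the same holds for $w^s$. The critical values of a Lipschitz function of one variable form a null set, so $\partial_ew^s\ne0$ a.e.\ in $\{w^s>0\}$. The area formula on lines now gives
\[
\int L(\nabla w^s)=\iint_{t>0} J_s(x',t)\,dx'dt,\qquad J_s=\sum_{y:\,w^s(y,x')=t}\frac{L(\nabla w^s)}{|\partial_ew^s|},
\]
and likewise for $w^0=w$. It also shows that, for almost every $(x',t)$, these level sets avoid any given null set. So we may fix $(x',t)$ such that $w$ is $C^1$ near each point of its level set, each $w^s$ is differentiable at each point of its own level set, and the derivatives in direction $e$ at these points are nonzero.

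Then $E=\{w(\cdot,x')>t\}$ is a finite union of intervals $(y_{2j-1},y_{2j})$, where $y_1<\dots<y_{2n}$ are $C^1$ functions near $(x',t)$. Put $z_i=(-1)^iy_i$ and
\[
X_i=(1,\nabla_{x'}z_i,-\partial_tz_i)=\frac{(|\partial_ew|,\nabla_{x'}w,1)}{|\partial_ew|}\Big|_{(y_i,x')}.
\]
Let $G(\xi,\tau)=\tau L(\xi/\tau)$ on $\R^N\times(0,\infty)$. This function is convex and homogeneous of degree one, hence subadditive, and it is increasing in $\xi_1>0$. We have $J_0=\sum_iG(X_i)$.

By \eqref{sun}, a component of $E^s$ that contains the intervals with indices $j,\dots,j'$ is $(y_{2j-1},b)$, where
\[
b=sz_{2j-1}+(1+s)\sum_{i=2j}^{2j'}z_i.
\]
Distinct components have disjoint closures, since $\partial_ew^s\ne0$ at their ends. So the grouping of the intervals is determined by strict inequalities, and this formula persists near $(x',t)$. The vector $(1,\nabla_{x'}b,-\partial_tb)$ is thus obtained from $sX_{2j-1}+(1+s)\sum_{i=2j}^{2j'}X_i$ by lowering the first coordinate to $1$. The component therefore contributes to $J_s$ the amount
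\[
G(X_{2j-1})+G(1,\nabla_{x'}b,-\partial_tb)\le(1+s)\sum_{i=2j-1}^{2j'}G(X_i).
\]
Hence $J_s\le(1+s)J_0$.

For small $s$ no intervals merge. With $\mathbf e=(1,0,\dots,0)$ we then have
\[
J_s=\sum_j\Big[G(X_{2j-1})+G\big(X_{2j}+s(X_{2j-1}+X_{2j}-2\mathbf e)\big)\Big].
\]
Consequently $((1+s)J_0-J_s)/s$ is nonnegative and converges to
\[
\sum_j\big[G(X_{2j-1})-\nabla G(X_{2j})\cdot X_{2j-1}\big]+2\sum_j\partial_1G(X_{2j}).
\]
With $x=(y_{2j-1},x')$ and $x^*=(y_{2j},x')$, the bracket equals
\[
\mathcal B\big(\nabla w(x),R_e\nabla w(x^*)\big)/|\partial_ew(x)|,
\]
and $\partial_1G(X_{2j})=|\nabla w(x^*)|^{p-2}|\partial_ew(x^*)|$. Fatou's lemma and the area formula give the result.
\end{proof}

Fix $\theta\in(0,\frac1N]$ so small that $p-p\theta\ge1$ and $p+p\theta\le p^*-\theta$. The next estimate bounds the defect by a subcritical integral.

\begin{proposition}\label{key}
There is a constant $C$ such that every solution satisfies
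\[
\cD(B_1)\le C\int_{B_4\setminus B_{1/2}}\big(W+W^{p^*-\theta}\big).
\]
\end{proposition}

\begin{proof}
For $\rho\in(1,2)$ define
\[
h(x)=\Big(\frac{(1+\rho-|x|)_+}{|x|-\rho}\Big)^{1/\theta}\ \text{ if }|x|>\rho,\qquad h(x)=\infty\ \text{ if }|x|\le\rho,
\]
and let $\Theta=h^\theta+h^{-\theta}$. Where $0<h<\infty$ we have
\begin{equation}\label{hh}
|\nabla h|=\partial_\rho h=\theta^{-1}h(\Theta+2),\qquad |\Delta_ph|\le Ch^{p-1}\Theta^p.
\end{equation}
By the choice of $\theta$, in $\{|x|>\rho\}$ the function $h$ is $C^1$ and $\Delta_ph$ is locally bounded.

Put $w_i=\min\{u_i,h\}$ and $\Omega_i=\{u_i>h>0\}\subset B_3\setminus B_1$. Sums over $i$ below run over the nonzero components. For such a component the sets $\{u_i=h\}$ are disjoint for different $\rho$, hence null for almost every $\rho$. Fix such a $\rho$. By (F1) and Fubini's theorem, Lemma \ref{dir} applies to $w_i$ with $\Omega=B_1$ for almost every $e$.

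In the weak sense,
\[
-\Delta_pw_i\ge f_i\mathbf 1_{\{u_i<h\}}-(\Delta_ph)\mathbf 1_{\Omega_i}.
\]
To see this, let $\varphi\ge0$ and $\chi=\min\{1,(h-u_i)_+/\delta\}$. Test $-\Delta_pu_i$ with $\chi\varphi$ and $-\Delta_ph$ with $(1-\chi)\varphi$, and add. The term containing $\nabla\chi$ is nonpositive because $\nabla L$ is monotone, and we let $\delta\to0$. Since $F_i$ is nondecreasing in both variables, it follows that
\[
-\Delta_pw_i\ge F_i(w_1,w_2)-Q\mathbf 1_{\Omega_i},\qquad Q=C\big(h^{p^*-1}+h^{p-1}\Theta^p\big).
\]

Test this inequality with $w_i^s-w_i\ge0$. Using the convexity of $L$, the fact that $F\in C^1$, \eqref{speed} and \eqref{pot}, we obtain
\[
\sum_i\frac1s\int\big(L(\nabla w_i^s)-L(\nabla w_i)\big)\ge\int F(w_1,w_2)-\sum_i\int_{\Omega_i}Q\,\frac{w_i^s-w_i}s-o(1).
\]
Let $s\to0$, apply Lemma \ref{dir} and \eqref{speed}, and average over $e$. The mean of $2(\xi\cdot e)_-^2$ is $|\xi|^2/N$, and $\frac1p-\frac1N=\frac1{p^*}$. Also $\int_{B_3}W\le C$ by \eqref{mass}, since $p^*>2$. So by \eqref{lam} the mean of $\lambda(x,e)$ for $w_i$ is at most $C\min\{1,h(x)^{-\theta}\}$ when $x\in\Omega_i$. This gives
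\begin{multline}\label{mid}
\cD(B_1)\le\frac1{p^*}\sum_i\int|\nabla w_i|^p-\int F(w_1,w_2)\\
+C\sum_i\int_{\Omega_i}\big(h^{p^*-1-\theta}+h^{p-1}\Theta^p\big)|\nabla h|.
\end{multline}

Testing the equation for $u_i$ with $w_i$ yields
\[
\int|\nabla w_i|^p\le\int f_iw_i+\int_{\Omega_i}\big(|\nabla h|^{p-1}+|\nabla u_i|^{p-1}\big)|\nabla h|.
\]
Outside $\Omega_1\cup\Omega_2$ we have $\sum_if_iw_i=p^*F(w_1,w_2)$. Inside, $\sum_if_iw_i\le CW^{p^*-1}h^{-\theta}|\nabla h|$ by \eqref{hh}. So the leading terms in \eqref{mid} cancel, and
\[
\cD(B_1)\le C\sum_i\int_{\Omega_i}\big(W^{p^*-1}h^{-\theta}+h^{p-1}\Theta^p+|\nabla u_i|^{p-1}\big)\,\partial_\rho h\,dx.
\]
Integrate over $\rho\in(1,2)$ and, for fixed $x$, take $h\in(0,u_i(x))$ as the variable of integration. The result is
\[
\cD(B_1)\le C\int_{B_3\setminus B_1}\Big(W^{p^*-\theta}+W^{p-p\theta}+W^{p+p\theta}+\sum_iu_i|\nabla u_i|^{p-1}\Big).
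\]

Finally, $u_i|\nabla u_i|^{p-1}\le u_i^{-\theta}|\nabla u_i|^p+u_i^{p+(p-1)\theta}$. Testing the equation with $\zeta^pu_i^{1-\theta}$, for a cut-off function $\zeta$, gives
\[
\int_{B_3\setminus B_1}u_i^{-\theta}|\nabla u_i|^p\le C\int_{B_4\setminus B_{1/2}}\big(W^{p^*-\theta}+W^{p-\theta}\big).
\]
All the powers of $W$ that have appeared lie in $[1,p^*-\theta]$.
\end{proof}

Next we show that a small defect forces bounded energy. We need the linearization of $\cP$ at $a\Gamma$.

\begin{lemma}\label{lin}
Let $\mathcal O\subset\R^N\setminus\{0\}$ be a domain containing $\overline{B_r}\setminus\{0\}$. Let $g_n\ge\tilde g_n$ both converge to $a\Gamma$, $a>0$, in $C^{1,\tau}_{\loc}(\mathcal O)$, and suppose that
\[
-\Delta_pg_n+\Delta_p\tilde g_n=\epsilon_nq_n,
\]
where $\epsilon_n\ge0$ are numbers, $q_n\ge0$ vanishes in $B_r$, and $q_n\to q$ in $L^\infty_{\loc}(\mathcal O)$. Assume that $\delta_n:=\epsilon_n+\max_{\partial B_r}(g_n-\tilde g_n)>0$ and that $g_n-\tilde g_n\le C\delta_n$ in $B_r\setminus\{0\}$. Then, along a subsequence,
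\[
\epsilon_n/\delta_n\to\lambda,\qquad \big(\cP(g_n,r)-\cP(\tilde g_n,r)\big)/\delta_n\to\Pi,
\]
and the following hold.
\begin{itemize}
\item[(i)] If $\lambda=0$, then $\Pi>0$.
\item[(ii)] If $\R^N\setminus\mathcal O$ is locally finite, then $\Pi\ge\lambda\frac\sigma p\int_{|x|>r}a\Gamma q$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\nabla\Gamma\ne0$, the function $(g_n-\tilde g_n)/\delta_n\ge0$ solves a linear equation in divergence form whose coefficients are, on compact sets and for large $n$, uniformly elliptic and bounded in $C^\tau$. By Harnack's inequality and $C^{1,\tau}$ estimates \cite[Chapter 8]{GT}, a subsequence converges in $C^1_{\loc}(\mathcal O)$ to some $\psi\ge0$. This function is bounded in $B_r\setminus\{0\}$, and
\[
\mathcal L\psi:=-\operatorname{div}\big(D^2L(a\nabla\Gamma)\nabla\psi\big)=\lambda q,\qquad \lambda+\max_{\partial B_r}\psi=1.
\]

Let $\bar\psi(\rho)$ be the mean of $\psi$ on $\partial B_\rho$, and put
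\[
b(\rho)=\omega\kappa(\sigma a)^{p-1}\big(\bar\psi+\rho\bar\psi'/\sigma\big).
\]
Differentiating $\cP(\cdot,r)$ at $a\Gamma$ gives $\Pi=b(r)$. The mean of $\mathcal L\psi$ on $\partial B_\rho$ is $-(p-1)(\sigma a)^{p-2}\rho^{1-N}(\rho^{\sigma+1}\bar\psi')'$, that is,
\begin{equation}\label{bb}
b'(\rho)=-\frac\sigma p\int_{\partial B_\rho}a\Gamma\,\mathcal L\psi.
\end{equation}
On $(0,r)$ the function $\bar\psi$ is bounded and is a combination of $1$ and $\rho^{-\sigma}$, so it is constant. If $\lambda=0$, then $\bar\psi(r)>0$, and (i) follows.

In case (ii), $\psi$ is a nonnegative supersolution and points have zero capacity. So $\psi$ extends across the isolated points as a locally integrable supersolution, and $\mathcal L\psi\ge\lambda q$ as distributions in $\R^N\setminus\{0\}$. By \eqref{bb}, read in the sense of distributions, $b$ is nonincreasing on $(0,\infty)$. Since $(\rho^\sigma\bar\psi)'$ is a positive multiple of $\rho^{\sigma-1}b$ and $\bar\psi\ge0$, we must have $b\ge0$. Integrating \eqref{bb} over $(r,\infty)$ proves (ii).
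\end{proof}

\begin{proposition}\label{neck}
Let $(u_{1,n},u_{2,n})$ be solutions converging in $C^1_{\loc}(\R^N)$ to $(c_1U,c_2U)\ne(0,0)$, where $U=U_{\varepsilon,0}$. If $W_n\le M$ in $B_{R_n}$ and $R_n\to\infty$, then $R_n^\sigma m_n(B_{R_n})$ is bounded.
\end{proposition}

\begin{proof}
Suppose that $R_n^\sigma m_n(B_{R_n})\to\infty$. We pass to subsequences without comment.

\emph{Step 1: a $p$-harmonic limit.} Let $a_i=\lim_{|x|\to\infty}c_iU/\Gamma=\sup c_iU/\Gamma$ and $K=a_1+a_2+1$. Let $r_n<R_n$ be the first radius with $\max_{\partial B_{r_n}}W_n/\Gamma=K$. Then $r_n\to\infty$. Also $R_n/r_n\to\infty$, because $m_n(B_{R_n})\le Kr_n^{-\sigma}$. The functions $\hat u_{i,n}=r_n^\sigma u_{i,n}(r_n\,\cdot)$ satisfy
\begin{gather}
-\Delta_p\hat u_{i,n}=\epsilon_nF_i(\hat u_{1,n},\hat u_{2,n}),\qquad\epsilon_n=r_n^{-p'},\notag\\
\cP(\hat u_{1,n},r)+\cP(\hat u_{2,n},r)=\epsilon_nr\int_{\partial B_r}F(\hat u_{1,n},\hat u_{2,n}).\label{poh2}
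\end{gather}
Their sum is at most $K\Gamma$ in $B_1$ and has maximum $K$ on $\partial B_1$. By (F3), the measures $\nu_n=-\sum_i\Delta_p\hat u_{i,n}$ are locally bounded, so they converge weakly to a measure $\nu$. Note that $\nu_n(E)=\int_{r_nE}(f_{1,n}+f_{2,n})$.

There is $\delta>0$ such that
\[
B_{4r}(y)\subset B_{R_n},\quad\int_{B_{4r}(y)}(f_{1,n}+f_{2,n})<\delta\quad\Longrightarrow\quad W_n\le r^{-\kappa}\text{ in }B_{2r}(y).
\]
Indeed, if the conclusion fails, then $\operatorname{dist}(\cdot,\partial B_{4r}(y))^\kappa W_n$ has a maximum larger than $2^\kappa$ at some $z\in B_{4r}(y)$. With $\ell=W_n(z)^{-1/\kappa}$ we have $W_n\le2^\kappa W_n(z)$ in $B_\ell(z)\subset B_{4r}(y)$. By (F1), $W_n\ge W_n(z)/2$ in $B_{c\ell}(z)$. So the integral is at least $c\ell^\kappa\ge c/M$.

The set $\Sigma=\{0\}\cup\{x:\nu(\{x\})\ge\delta\}$ is locally finite, and $\Sigma\cap B_1=\{0\}$. By the implication above, \eqref{har} and \eqref{low}, the functions $\hat u_{i,n}$ are locally uniformly bounded outside $\Sigma$. So they converge in $C^{1,\tau}_{\loc}(\R^N\setminus\Sigma)$ to $p$-harmonic functions $h_i$. Applying \eqref{low} to $u_{i,n}$ on a large fixed ball gives $h_i\ge a_i\Gamma$. By dominated convergence, the flux of $h_i$ through $\partial B_r$, $r<1$, is
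\[
\lim_n\int_{B_{rr_n}}f_{i,n}=\int_{\R^N}-\Delta_p(c_iU)=\omega(\sigma a_i)^{p-1}.
\]
Hence $h_i/\Gamma\to a_i$ at $0$, by (F4).

\emph{Step 2: if $a_i>0$, then $h_i=a_i\Gamma$.} The numbers $P_i=\cP(h_i,r)$ do not depend on $r\in(0,1)$, and $P_1+P_2=0$ by \eqref{poh2}. If $a_i=0$ or $h_i=a_i\Gamma$, then $P_i=0$. So it suffices to show that $P_i>0$ when $a_i>0$ and $\psi=h_i-a_i\Gamma\not\equiv0$.

At a zero of $\psi$ we have $\nabla h_i=a_i\nabla\Gamma\ne0$, so $\psi$ solves a uniformly elliptic linear equation nearby. By the strong maximum principle and connectedness, $\psi>0$ in $\R^N\setminus\Sigma$. Comparing $h_i$ with $a\Gamma+\text{const}$ and letting $a\to a_i$ from either side, we get
\[
0<\min_{\partial B_{1/2}}\psi\le\psi\le\max_{\partial B_{1/2}}\psi\qquad\text{in }B_{1/2}\setminus\{0\}.
\]
Now apply Lemma \ref{lin}(i) to $j^{-\sigma}h_i(\cdot/j)$ and $a_i\Gamma$ in $B_2\setminus\{0\}$, with $r=1$ and zero right-hand side. This gives $P_i>0$.

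If $h_i=a_i\Gamma$ for both $i$, then the flux around each point of $\Sigma\setminus\{0\}$ is zero, so $\Sigma=\{0\}$. Convergence on $\partial B_1$ then gives $K=a_1+a_2$, which is false. After exchanging the components if necessary, we are left with the case
\[
a_1>0,\qquad h_1=a_1\Gamma,\qquad c_2=a_2=0,\qquad h_2\not\equiv0.
\]
Here $u_{2,n}>0$, and $h_2$ is positive and $C^1$ in $B_1$. Fix $r_0\in(0,1)$ such that $Zh_2>\frac\kappa2h_2$ in $\overline{B_{r_0}}$, and let $0<r\le r_0$.

\emph{Step 3: $\cP(\hat u_{2,n},r)\ge0$ for large $n$.} Write $v_n=u_{2,n}$. By (F3), $\inf_{B_1}v_n^{p-1}\ge c\inf_{B_1}v_n^{\beta-1}$. Since $v_n\to0$ locally uniformly, this forces $\beta\ge p$. Thus
\[
-\Delta_pv_n=V_nv_n^{p-1},\qquad 0\le V_n\le CW_n^{p^*-p}\le C(1+|x|)^{-p-p'}\quad\text{in }B_{r_n}.
\]
Let $s_n$ be the largest $|x|\le r_0r_n$ with $Zv_n(x)\le\frac\kappa2v_n(x)$, or $0$ if there is no such $x$. Then $s_n/r_n\to0$, and $\cP(v_n,\cdot)$ is nondecreasing on $[s_n,r_0r_n]$ by (F5).

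Suppose that $s_n\to\infty$. By (F2), (F1) and (F4), the functions $v_n(s_n\,\cdot)/\max_{\partial B_{s_n}}v_n$ converge in $C^1_{\loc}(\R^N\setminus\{0\})$ to $a\Gamma+b$, with $a,b\ge0$ and $a+b=1$. The definition of $s_n$ gives $-\frac\sigma pa+\kappa b=\frac\kappa2$, so $a,b>0$. By \eqref{ab}, $\cP(v_n,s_n)>0$ for large $n$, and the claim follows.

Suppose that $s_n$ is bounded. Then $v_n/v_n(0)\to\phi>0$ in $C^1_{\loc}(\R^N)$, and $Z\phi\ge\frac\kappa2\phi$ for large $|x|$. If $\beta>p$, then $\phi$ is $p$-harmonic, so $\phi\equiv1$. Then $Zv_n>0$ in all of $B_{r_0r_n}$ for large $n$, and the claim follows.

If $\beta=p$, then $-\Delta_p\phi=f:=cU^\alpha\phi^{p-1}$ with $c>0$. It suffices to find arbitrarily large $R$ with $\cP(\phi,R)>0$. If $\int f\phi=\infty$, this follows from (F5). Otherwise let $b=\inf\phi$. By the minimum principle, $\min_{\partial B_R}\phi$ decreases to $b$, so $\phi$ is bounded by (F2). Every limit of $\phi(R\,\cdot)-b$ as $R\to\infty$ is nonnegative and $p$-harmonic in $\R^N\setminus\{0\}$ and has a zero. Hence $\phi\to b$ at infinity. Testing with $(\phi-b-t)_+$ and letting $t\downarrow0$ shows that $\phi-b\in D^{1,p}(\R^N)$. On the other hand, $Z\phi\ge\frac\kappa2\phi$ gives $\phi\ge c|x|^{-\kappa/2}$ for large $|x|$, so $\phi\notin L^{p^*}$. Therefore $b>0$, and by \eqref{pinf},
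\[
\cP(\phi,R)=\cP(\phi-b,R)+\kappa b\int_{B_R}f>0
\]
for arbitrarily large $R$.

\emph{Step 4: the terms of order $\epsilon_n$.} Let $\tilde u_n\in D^{1,p}(\R^N)$ solve
\[
-\Delta_p\tilde u_n=\epsilon_nF_1(\hat u_{1,n},\hat u_{2,n})\mathbf 1_{B_r}.
\]
Outside $B_r$ it is $p$-harmonic with finite energy. Hence $\tilde u_n\le r^\sigma(\max_{\partial B_r}\tilde u_n)\Gamma$ there, and $\cP(\tilde u_n,r)=0$ by (F5) and \eqref{pinf}. By comparison, $0\le\tilde u_n\le\hat u_{1,n}$, and so $\tilde u_n\le K\Gamma$ everywhere. Also by comparison, the maximum of $\hat u_{1,n}-\tilde u_n$ over $\overline{B_r}$ is attained on $\partial B_r$. By (F1), (F4) and the flux computed in Step 1, $\tilde u_n\to a_1\Gamma$ in $C^{1,\tau}_{\loc}(\R^N\setminus\{0\})$.

Apply Lemma \ref{lin} to $\hat u_{1,n}$ and $\tilde u_n$ in $\R^N\setminus\Sigma$, with $q=F_1(h_1,h_2)\mathbf 1_{\{|x|\ge r\}}$. By \eqref{poh2} and Step 3, $\Pi\le\lambda r\int_{\partial B_r}F(h_1,h_2)$. So $\lambda>0$ by (i), and (ii) gives
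\[
\frac\sigma p\int_{|x|>r}h_1F_1(h_1,h_2)\le r\int_{\partial B_r}F(h_1,h_2)\qquad\text{for all }r\in(0,r_0].
\]
The terms containing $\mu_1$ cancel exactly, because $h_1=a_1\Gamma$ and $\sigma p^*-N=p^*\sigma/p$. Dividing by $\gamma/p^*>0$, we are left with
\[
\frac{\sigma\alpha}p\int_{|x|>r}\Gamma^\alpha h_2^\beta\le r\int_{\partial B_r}\Gamma^\alpha h_2^\beta+O(r^N)=\big(\omega h_2(0)^\beta+o(1)\big)r^{N-\sigma\alpha}
\]
as $r\to0$. If $\sigma\alpha<N$, the right side tends to $0$ and the left side does not. If $\sigma\alpha=N$, the right side is bounded and the left side is not. If $\sigma\alpha>N$, the leading terms give $\sigma\alpha/p\le\sigma\alpha-N$, that is, $\alpha\ge p^*$. Each case is a contradiction.
\end{proof}

\begin{proposition}\label{eps}
There are $c_0,\Lambda>0$ such that, for every solution and every ball with $\cD(B_{2r}(y))\le c_0$,
\[
m(B_r(y))^{p-1}\sup_{B_r(y)}W\le\Lambda r^{p-N},\qquad\int_{B_r(y)}W^{p^*}\le\Lambda.
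\]
\end{proposition}

\begin{proof}
By \eqref{mass} and rescaling, it suffices to prove the first bound for $B_1$. Suppose that there are solutions with $\cD_n(B_2)\to0$ and $m_n(B_1)^{p-1}\sup_{B_1}W_n\to\infty$. By \eqref{mass}, $\sup_{B_1}W_n\to\infty$.

Let $y_n$ maximize $(2-|y|)^{N-p}W_n(y)$ in $B_2$, and put
\[
d_n=1-\tfrac12|y_n|,\qquad M_n=W_n(y_n),\qquad R_n=d_nM_n^{1/\kappa}.
\]
Then $(2d_n)^{N-p}M_n\ge\sup_{B_1}W_n$, so $R_n^\kappa\ge d_n^{N-p}M_n\to\infty$. The sum of the rescaled components $M_n^{-1}u_{i,n}(y_n+M_n^{-1/\kappa}x)$ equals $1$ at $0$ and is at most $(1-\frac{|x|}{2R_n})^{p-N}$ in $B_{R_n}$. A subsequence converges in $C^1_{\loc}$ to a solution with zero defect, whose sum is maximal at $0$. By Lemma \ref{zero}, Proposition \ref{neck} applies. In the original variables it says that
\[
d_n^{N-p}M_n\,m_n(B_{d_n}(y_n))^{p-1}\le C.
\]
By \eqref{low}, $m_n(B_1)\le2^\sigma m_n(B_2)\le2^\sigma m_n(B_{d_n}(y_n))$. So $m_n(B_1)^{p-1}\sup_{B_1}W_n$ is bounded along the subsequence, a contradiction.
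\end{proof}

\begin{proposition}\label{fin}
Every solution satisfies $\cD(\R^N)<\infty$.
\end{proposition}

\begin{proof}
Put $J(B)=\int_BW^{p^*-\theta}$ and $K=12\sqrt N$. Call a dyadic subcube $Q$ of $[-4,4]^N$ \emph{heavy} if $\int_QW^{p^*}>\Lambda$. By Proposition \ref{eps}, the concentric ball of radius $\operatorname{diam}Q$ then has defect larger than $c_0$. These balls lie in $B_K$, and those of one generation split into $C(N)$ families of disjoint balls. So generation $n$ contains at most $\min\{2^{nN},C\cD(B_K)\}$ heavy cubes.

Since $W$ is locally bounded, the maximal cubes that are not heavy cover $[-4,4]^N$. Each is the initial cube or a child of a heavy cube. If it belongs to generation $n$, H\"older's inequality gives $J(Q)\le C2^{-n\kappa\theta}$. Hence, for every $\delta>0$,
\[
J(B_1)\le C+C\sum_{n\ge0}2^{-n\kappa\theta}\min\{2^{nN},\cD(B_K)\}\le\delta\,\cD(B_K)+C_\delta.
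\]
Proposition \ref{key}, rescaled, gives $\cD(B_K)\le C+CJ(B_{4K})$. Renaming $\delta$ and rescaling, we get
\begin{equation}\label{abs}
J(B_r(y))\le\delta J(B_{4Kr}(y))+C_\delta\qquad(y\in\R^N,\ r\le1),
\end{equation}
with $C_\delta$ independent of the solution.

We absorb the first term as in \cite{Si}. Let $J^*<\infty$ be the supremum of $J(B_r(y))$ over the balls with $B_{2r}(y)\subset B_8$. Such a ball is covered by $n_0(N)$ balls of radius $r/(8K)$ centered in it, so \eqref{abs} gives $J^*\le n_0\delta J^*+n_0C_\delta$. Taking $\delta=1/(2n_0)$ yields $J(B_4)\le C$. By Proposition \ref{key}, $\cD(B_1)\le C$ for all solutions. By rescaling, $\cD(B_R)\le C$ for all $R$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th1}.}
By Proposition \ref{fin} and superadditivity,
\begin{equation}\label{tail}
\cD(\R^N\setminus\overline{B_R})\le\cD(\R^N)-\cD(B_R)\to0\qquad\text{as }R\to\infty.
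\end{equation}
So the conclusions of Proposition \ref{eps} hold in $B_{|x|/4}(x)$ for all large $|x|$. We claim that
\begin{equation}\label{claim}
\liminf_{R\to\infty}R^\kappa m(B_R)=0.
\end{equation}

Suppose not. Then $m(B_{|x|/4}(x))\ge m(B_{2|x|})\ge c|x|^{-\kappa}$, and Proposition \ref{eps} gives $c|x|^{-\kappa}\le W\le C|x|^{-\kappa}$ for large $|x|$. If some component satisfies $|x_n|^\kappa u_i(x_n)\to0$ along a sequence with $|x_n|\to\infty$, take $R_n=|x_n|$. Otherwise take $R_n=n$. A subsequence of $R_n^\kappa(u_1,u_2)(R_n\,\cdot)$ converges in $C^1_{\loc}(\R^N\setminus\{0\})$ to a nonzero solution in $\R^N\setminus\{0\}$. The limit satisfies \eqref{poh}, and it has zero defect by \eqref{tail}. By the choice of $R_n$ and the strong minimum principle, each of its components is either zero or comparable to $|x|^{-\kappa}$. By Lemma \ref{sym} the nonzero components are radial about $0$ with negative derivative. This contradicts the first assertion of Lemma \ref{rad}, and \eqref{claim} follows.

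Now choose $R_n\to\infty$ with $R_n^\kappa m(B_{R_n})\to0$, and put $W_n=R_n^\kappa W(R_n\,\cdot)$. By \eqref{mass}, $W_n\to0$ in $L^{p^*-1}(B_4)$. By Proposition \ref{eps}, $W_n$ is bounded in $L^{p^*}(B_4\setminus B_{1/2})$. Proposition \ref{key} and H\"older's inequality give
\[
\cD(B_{R_n})\le C\int_{B_4\setminus B_{1/2}}\big(W_n+W_n^{p^*-\theta}\big)\to0.
\]
Thus $\cD(\R^N)=0$, and Lemma \ref{zero} gives $(u_1,u_2)=(c_1U_{\varepsilon,y},c_2U_{\varepsilon,y})$. If $c_1,c_2>0$, this pair solves \eqref{sys} exactly when $(c_1^p,c_2^p)$ solves \eqref{alg}.\hfill$\Box$

\section{Proof of Theorems \ref{th2} and \ref{th3}}

\noindent{\bf Proof of Theorem \ref{th2}.}
With $t=(l/k)^{1/p}$, system \eqref{alg} becomes
\[
k^{-\frac{p^*-p}p}=\mu_1+\frac{\alpha\gamma}{p^*}t^\beta=\mu_2t^{p^*-p}+\frac{\beta\gamma}{p^*}t^{\beta-p}.
\]
Together with Theorem \ref{th1}, this gives the bijection. By Rolle's theorem, a combination of four real powers has at most three positive zeros unless it vanishes identically. For $\pi$ the latter requires $\beta-p=0$ and $p^*-p=\beta$, and then $\mu_1=\mu_2=\gamma/2$.

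If $\alpha,\beta>p$, then $\pi(0+)=\mu_1$ and $\pi(\infty)=-\infty$. If $\alpha,\beta<p$, then $\pi(0+)=-\infty$ and $\pi(\infty)=\infty$. So $\pi$ has a zero in both cases. As $\gamma\to0$, $\pi$ converges pointwise to $\mu_1-\mu_2t^{p^*-p}$, which changes sign from positive to negative. Hence in the second case $\pi$ has three zeros for small $\gamma$.

Finally, the solution given by $(k,l)$ has energy $\frac1N(k+l)S^{N/p}$, and $k+l=1/\mu_1$ when $\pi\equiv0$.\hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{th3}.}
Let $q=p^*/p$, and let $\mathcal K'$ be the set of triples $(k,l,T)$ with $k,l>0$ and
\[
0\le T\le\gamma k^{\frac\alpha p}l^{\frac\beta p},\qquad k-\mu_1k^q\le\frac\alpha{p^*}T,\qquad l-\mu_2l^q\le\frac\beta{p^*}T.
\]
Put $\Psi=\mu_1k^q+\mu_2l^q+T$. On the part of $\mathcal K'$ where $T=\gamma k^{\alpha/p}l^{\beta/p}$, the pair $(k,l)$ ranges over $\mathcal K$ and $\Psi=\Phi$.

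If $T<\gamma k^{\alpha/p}l^{\beta/p}$, then $\Psi$ can be strictly decreased within $\mathcal K'$ without increasing $k$ or $l$ and without decreasing $T$. This is clear if $k$ or $l$ alone can be decreased. Otherwise the last two constraints are equalities, and the concave functions $k-\mu_1k^q$ and $l-\mu_2l^q$ have negative derivatives at the given point. Increasing $T$ slightly while keeping both equalities then decreases $k$, $l$ and $\Psi=k+l$.

Given $(k,l,T)\in\mathcal K'$ with $T>0$, minimize $\Psi$ over the compact set of $(k',l',T')\in\mathcal K'$ with $k'\le k$, $l'\le l$ and $T'\ge T$. The previous paragraph shows that $\Psi(k,l,T)\ge\inf_{\mathcal K}\Phi$. The case $T=0$ follows by continuity. Thus $\inf_{\mathcal K'}\Psi=\inf_{\mathcal K}\Phi$.

For $(u,v)\in\mathcal N$ define $(k,l,T)$ by
\[
S^{\frac Np}(k^q,l^q,T)=\Big(\int|u|^{p^*},\ \int|v|^{p^*},\ \gamma\int|u|^\alpha|v|^\beta\Big).
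\]
By the H\"older and Sobolev inequalities this triple lies in $\mathcal K'$, and $I(u,v)=\frac1NS^{N/p}\Psi$. Hence $A\ge\frac1NS^{N/p}\inf_{\mathcal K}\Phi$.

Conversely, take $(k,l)\in\mathcal K$ with both inequalities strict; such points are dense in $\mathcal K$ by homogeneity. Let $V\in C_0^\infty(\R^N)$ be close to $U_{1,0}$ in $D^{1,p}$. For $(\sqrt[p]k\,V,\sqrt[p]l\,V)$, the right sides in the definition of $\mathcal N$ exceed the left sides by amounts $d_1,d_2>0$. Choose $\zeta_{1,n},\zeta_{2,n}\in C_0^\infty$, with supports disjoint from each other and from that of $V$, such that $\|\nabla\zeta_{i,n}\|_p=1$ and $\|\zeta_{i,n}\|_{p^*}\to0$. For large $n$ the equation $t^p-\mu_it^{p^*}\|\zeta_{i,n}\|_{p^*}^{p^*}=d_i$ has a root $t_{i,n}\to d_i^{1/p}$. Then
\[
\big(\sqrt[p]k\,V+t_{1,n}\zeta_{1,n},\ \sqrt[p]l\,V+t_{2,n}\zeta_{2,n}\big)\in\mathcal N,
\]
and its energy tends to $\frac1N\Phi(k,l)\int|V|^{p^*}$. Letting $V\to U_{1,0}$ proves the formula for $A$.

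If $(u,v)$ attains $A$, then its triple minimizes $\Psi$, so $T=\gamma k^{\alpha/p}l^{\beta/p}$. Equality in H\"older's inequality makes $|u|$ and $|v|$ proportional. One of the two inequalities defining $\mathcal K$ is an equality, since otherwise $(k,l)$ could be scaled down. So one of $u,v$ is a Sobolev extremal, and by proportionality both are. Hence $(k,l)$ solves \eqref{alg} and $(u,v)$ has the stated form. The converse is immediate.

Finally, let $M=\max_{0\le k\le1}\Phi(k,1-k)$. On $\mathcal K$ we have $k+l\le\Phi(k,l)\le M(k+l)^q$. Since $q-1=1/\kappa$, this gives $\Phi\ge M^{-\kappa}$. If $\alpha,\beta<p$, the function $\Phi(k,1-k)$ increases with infinite slope away from both endpoints, so $M$ is attained at an interior point $\bar k$. There $\partial_k\Phi=\partial_l\Phi=qM$. Hence $M^{-\kappa}(\bar k,1-\bar k)$ solves \eqref{alg}, and $\Phi=M^{-\kappa}$ at this point.\hfill$\Box$

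\end{document}
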